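# Exact Self-Organized Criticality in a Dissipative Lattice of Diverse Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a square lattice of nonconservative integrate-and-fire oscillators with random periods, paced at its edge by free-running oscillators. Below an explicit diversity Δ_c, and from every initial condition, each unit ends up firing exactly on its fourth incoming pulse. Pulses are then conserved although energy is not. Any diversity among the pacing periods makes this state critical, with avalanche exponent 3/2, cutoff L² and mean size of order L, on an open set of parameters. For linear driving with coupling ε, the threshold Δ_c = 2ε/(2−7ε) is sharp: above it the mean avalanche size is bounded, with paced or with open boundaries. All results are proved.

PACS numbers: 05.65.+b, 05.45.Xt, 64.60.Ht

Whether a system that dissipates in its bulk can show self-organized criticality (SOC) [1] without any tuning has been disputed for more than three decades. Simulations of continuously driven stick-slip models suggested that it can [2], and the effect was attributed to partial synchronization spreading from the boundary [3]. Analytical work has mostly pointed the other way. The random-neighbor earthquake model is critical only when it is conservative [4]. The solvable nonconservative models of Ref. [5] are one-dimensional or have random neighbors, and need a driving parameter to be sent to a limit. Later analyses conclude that the known nonconservative models are only approximately critical [6].

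Differences among the units add a further ingredient. Corral, Pérez and Díaz-Guilera [7] simulated integrate-and-fire oscillators on an open square lattice, with periods spread over an interval of width Δ. They reported finite-size scaling for a whole range of Δ, and localized avalanches for Δ ≥ 1.5. To our knowledge, neither criticality nor the point where it is lost has been derived for such a lattice.

Here we derive both. We keep the equations of motion and the disorder of Ref. [7]. For the critical phase we change the boundary condition, replacing each missing neighbor by a free-running oscillator. The result on the loss of criticality also covers the original open lattice.

Each site i of an L×L lattice carries a variable E_i, initially in [0,1), which obeys

$$\frac{dE_i}{dt}=S_i-\gamma E_i ,\qquad S_i>\gamma\ge 0. \tag{1}$$

On reaching the threshold 1 the unit fires and sends a pulse to each neighbor j,

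$$E_i\to 0,\qquad E_j\to E_j+\varepsilon,\qquad 0<\varepsilon<1/4. \tag{2}$$

Each firing destroys an energy of at least 1−4ε. The natural periods T_i = γ⁻¹ ln[S_i/(S_i−γ)] are independent and uniform on [T₋,T₊], where T_± = 1 ± Δ/2 and Δ < 2. Formulas at γ = 0 are understood as limits.

Reference [7] does not specify the order of updates within an avalanche. We deliver pulses one at a time, in any order, and reset a unit as soon as it reaches threshold. No unit fires twice at one instant, since the first to do so would have received at most 4ε < 1 after its reset.

A firing is *spontaneous* if it is caused by the drive (1). An avalanche consists of a spontaneous firing and all the firings it sets off. Its size s is the number of lattice units that fire. The distribution P(s) and the mean ⟨s⟩ are long-time averages over avalanches.

The *frame* consists of 4L further oscillators, one on each bond e that leaves the lattice. They send pulses ε and receive none, so they fire with their own periods P_e. Removing the frame gives the open lattice.

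A *cycle* of a unit is the interval between two consecutive firings. Its *age* is the time since its last firing, and n_i is the number of pulses it has received since then. At age u, with k pulses,

$$\frac{S_i}{\gamma}(1-e^{-\gamma u})+k\varepsilon e^{-\gamma u}\;\le\; E_i\;\le\;\frac{S_i}{\gamma}(1-e^{-\gamma u})+k\varepsilon . \tag{3}$$

Define

$$\alpha=\frac1\gamma\ln\!\big[1+(1-4\varepsilon)(e^{\gamma T_+}-1)\big],\qquad
\theta=-\frac1\gamma\ln\!\big[1-(1-3\varepsilon)(1-e^{-\gamma T_-})\big]. \tag{4}$$

Then (3) gives two facts.

(a) A cycle shorter than θ contains at least four pulses, counting the one that ends it, if any.

(b) A unit that holds four or more pulses and is still below threshold has age less than α.

As Δ grows, α increases and θ decreases. Hence α < θ is a condition of the form Δ < Δ_c(γ,ε). For every ε we have Δ_c > 0 when γ is small enough, and

$$\Delta_c(0,\varepsilon)=\frac{2\varepsilon}{2-7\varepsilon}. \tag{5}$$

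We prove three statements. Throughout, c and C are positive constants independent of L.

**(I)** *Let Δ < Δ_c, and let all P_e lie in an interval [A,B] with α < A ≤ B < θ. For every realization of the periods and every initial condition, after a time t₁ = O(L²) each lattice unit fires exactly when it receives its fourth pulse.*

**(II)** *Suppose also that the frequencies 1/P_e are rationally independent. This holds almost surely if the P_e are drawn independently from any continuous distribution, however narrow. Then P(s) exists and does not depend on γ, ε, the T_i or the initial condition. It satisfies*

$$c\,\sigma^{-1/2}\le \sum_{s\ge\sigma}P(s)\le C\,\sigma^{-1/2}\qquad(1\le\sigma\le cL^2). \tag{6}$$

*Since s ≤ L², the moment ⟨s^z⟩ is of order L^{2z−1} for every z > 1/2.*

**(III)** *Let γ = 0 and Δ > Δ_c. Take open boundaries, or any frame with periods at least (1−4ε)T₋. With probability tending to one as L → ∞, every initial condition gives ⟨s⟩ ≤ C, the time average being taken as an upper limit. For γ > 0 the same holds when Δ is close enough to 2.*

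We begin with (I). The plan is to confine the length of every cycle to [A,B]. The extremal arguments used for this are related to those of Hopfield and Herz for identical nonleaky units [8], and to Dhar's burning test [9]. The state at a given time always means the state after any avalanche at that time has ended.

Long cycles disappear first. Pulses only advance a unit, so all units have fired by time T₊. At a time t ≥ T₊, take the lattice unit whose last reset came earliest in the sequence of events, and suppose its age is at least B. Each of its lattice neighbors has fired since that reset, by the choice of the unit. Each of its frame neighbors has done so too, because P_e ≤ B. It therefore holds four pulses at an age greater than α, contrary to (b).

Thus every cycle ending after T₊ lasts at most B < θ. By (a), it contains at least four pulses.

To exclude short cycles, let T₊ ≤ u < t. Write N_i for the number of firings of i in (u,t], and M(u,t) for the maximum of N_i over the lattice. Each firing uses at least four pulses, so

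$$4N_i-\sum_{j\sim i}N_j\le n_i(u)\le \bar n\equiv e^{\gamma T_+}/\varepsilon ,$$

where the sum includes frame neighbors and the last bound follows from (3). A frame unit fires at most ⌈(t−u)/A⌉ times. The function x(L+1−x)/2 of the column index x has lattice Laplacian −1 and is nonnegative on the frame. The discrete maximum principle therefore gives

$$M(u,t)\le\Big\lceil \frac{t-u}{A}\Big\rceil+\frac{\bar n (L+1)^2}{8}. \tag{7}$$

Now suppose that m = M(u,t) exceeds ⌈(t−u)/A⌉. Let i be the first lattice unit to fire for the m-th time after u. Until that moment each of its neighbors has fired at most m−1 times. Hence 4m ≤ n_i(u) + 4(m−1), that is, n_i(u) ≥ 4. By (b), unit i also fired in (u−α,u]. We have shown that

$$M(u,t)>\Big\lceil \frac{t-u}{A}\Big\rceil\quad\Longrightarrow\quad M(u-\alpha,t)\ge M(u,t)+1 . \tag{8}$$

Because α < A, the hypothesis of (8) then holds again with u−α in place of u.

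If a cycle ending at t is shorter than A, then M(t−A,t) ≥ 2. Iterating (8) gives M(t−A−kα,t) ≥ k+2 as long as t−A−kα ≥ T₊. Comparison with (7) yields k(1−α/A) ≤ n̄(L+1)²/8. Such a cycle therefore cannot end after

$$t_1=T_++A+\alpha+\frac{\alpha\,\bar n\,(L+1)^2}{8(1-\alpha/A)} . \tag{9}$$

Finally, suppose that after t₁ a unit received its fourth pulse and stayed below threshold. By (b) it would fire at an age of at most α < A, which we have just excluded. No unit fires with fewer than four pulses, so (I) is proved.

We turn to (II). By (I), the counters n_i ∈ {0,1,2,3} obey the rules of the sandpile of Ref. [1], and each frame firing adds one grain. We use the following results of Dhar and Majumdar [9], valid on any finite graph connected to a sink. Here the sink is the frame.

The outcome of an avalanche does not depend on the order of topplings. Starting with the sink burnt, let a site burn when n_i is at least the number of its unburnt neighbors. A stable configuration is *recurrent* if and only if every site burns. Recurrent configurations are as numerous as spanning trees. Additions of grains generate a finite Abelian group that acts simply transitively on these configurations. Adding one grain through every sink bond topples each site once and restores a recurrent configuration.

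Once every unit has fired after t₁, the counters are recurrent. Indeed, in any set of units, the one that last fired earliest holds a pulse from each of its neighbors in the set. No set can therefore remain unburnt.

The role of diversity is now visible. If all P_e are equal, each unit fires once per period and the same avalanches repeat forever. If the frame is also in phase, the lattice is completely synchronized.

If instead the frequencies are rationally independent, the motion samples all recurrent configurations uniformly. A quasiperiodic drive plays a similar part in Gabrielov's deterministic Abelian model [10]. To prove it, let K be the order of the group, and observe the system just before each firing of a fixed frame unit e. The numbers 1 and P_e/P_f, with f ≠ e, are rationally independent. Apply Weyl's equidistribution theorem in each residue class modulo K of the firing number of e. It shows that the vector of the 4L firing numbers is uniformly distributed modulo K.

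Boundary additions generate the whole group, because the toppling relation expresses an addition in row k+1 through additions in rows k and k−1. The configuration met by e is therefore uniform among the recurrent ones.

In a uniform spanning tree, let V_e be the *branch* of e: the possibly empty set of sites whose path to the frame ends with e. The avalanche started by e has the same law as V_e. This correspondence and the exponent 3/2 for sandpile boundary avalanches are due to Ivashkevich, Ktitarev and Priezzhev [11]; see also Ref. [12]. We include proofs because we need bounds uniform in L.

A recurrent configuration has the nonempty avalanche V precisely when two conditions hold.

1. The set V burns from e alone. After subtracting from each n_i the number of bonds, other than e, that lead from i out of V, this says that the configuration on V is recurrent for the graph V with the single sink bond e.
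2. Outside V, n_i plus the number of neighbors in V is at most 3, and everything burns once V and the frame are burnt. This says that the configuration there is recurrent for the graph with V deleted.

The number of such configurations is a product of two numbers of spanning trees. The same product counts the spanning trees with V_e = V. Hence

$$P(s)=\frac{\sum_e P_e^{-1}\,{\rm Prob}(|V_e|=s)}{\sum_e P_e^{-1}} . \tag{10}$$

Let Y_σ be the number of branches with at least σ sites. The weights in (10) differ by at most a factor B/A. So (6) follows once we show that the expectation 𝔼Y_σ is of order L/√σ.

We use Wilson's algorithm [13]. It builds the uniform tree from loop-erased random walks, started at the sites in any order and stopped on the part already built. We also use a standard planar estimate [14]. There is p > 0 such that, for all ρ ≥ 1, a walk from x hits any given path joining distance ρ from x to distance greater than 4ρ, before itself going beyond 4ρ, with probability at least p. Distances are in the maximum norm.

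The *depth* of a site is its distance to the frame. Let X_r be the number of branches that reach depth r ≤ L/2. We claim that

$$\mathbb E X_r\le CL/r . \tag{11}$$

The proof uses successively finer nets, as in Ref. [15]. For k ≥ 1, let Σ_k be the strip of sites whose depth differs from r by at most r/(2k). Choose a set Z_k ⊂ Σ_k of at most C4^k L/r sites that comes within ρ_k = 2^{−k}r of every site of Σ_k. Run the algorithm from Z₁, Z₂, …, up to the first k with ρ_k < 1. That last net contains all sites of depth r.

A walk from Z_{k+1} opens a new branch only if it travels a distance r/[2k(k+1)] within Σ_k without touching the paths drawn from Z_k. Wherever it is in Σ_k, one of these paths passes within ρ_k and continues to the frame. Repeated use of the planar estimate bounds the probability of a new branch by (1−p)^{⌊c2^k/k²⌋}. Summing over the nets,

$$\mathbb E X_r\le \frac{CL}{r}\Big[1+\sum_{k\ge1}4^{k}(1-p)^{\lfloor c2^k/k^2\rfloor}\Big].$$

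The series converges, which proves (11).

Branches that do not reach depth r share at most 4Lr sites, so Y_σ ≤ X_r + 4Lr/σ. Taking r = ⌈√σ⌉ gives the upper bound in (6).

For the lower bound let r ≤ L/8. At least 2Lr sites have a depth d between r and 2r. The square of radius d around such a site has one side on the frame, and a walk leaves through that side with probability 1/4. By Wilson's algorithm, the site belongs to a branch rooted within distance 2r with probability at least 1/4.

Among the sites for which this happens, at most σX_r lie in branches smaller than σ. Any other branch contains at most (4r+1)² of them. Therefore

$$Lr/2\le\sigma\,\mathbb EX_r+(4r+1)^2\,\mathbb EY_\sigma .$$

Choose r = ⌈κ√σ⌉ with κ a large constant. By (11) the first term on the right is at most Lr/4, so 𝔼Y_σ ≥ cL/√σ. This completes the proof of (II).

Reference [7] uses the scaling form P(s,L) = L^{−β}f(s/L^ν). The exponents given by (6) are

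$$\nu=2,\qquad\beta=3,\qquad\tau=\beta/\nu=3/2,\qquad\langle s\rangle\sim L . \tag{12}$$

The fits for the open lattice in Ref. [7] are (ν,β) = (2.0, 3.15) at Δ = 0.3 and (1.8, 2.85) at Δ = 0.6. Both give τ ≈ 1.58.

For the parameters used there, γ = 0.5 and ε = 0.24, Eq. (4) gives Δ_c ≈ 1.25. At Δ = 0.6 the allowed frame periods range from about 0.072 to 0.173. In particular, the frame may be drawn from the same distribution as the lattice and run eight times faster. A single parameter then controls all the diversity. The avalanches are periodic at Δ = 0 and critical for every 0 < Δ ≤ 0.6.

The critical state is robust. Let the couplings vary in space and time within [ε₋,ε₊] ⊂ (0,1/4), and let the currents fluctuate in time within their range. Facts (a) and (b) still hold, with α and n̄ computed from ε₋ and θ from ε₊. As long as [A,B] lies inside the new window, the proof is unchanged and P(s) is exactly the same.

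With parallel updating, a unit may lose pulses that arrive together with the one that makes it fire, and (10) need not hold. However, the proof that all cycles lie in [A,B] and that no lattice unit fires spontaneously still applies. Thus ⟨s⟩ remains of order L.

Nor is the one-way coupling of the frame needed for ⟨s⟩ to diverge. Take the open lattice with its symmetric couplings, and make the border units b faster, with T_b ≤ B and (1−3ε)/S_b ≥ A. For γ = 0 and ε = 0.24 this is possible for Δ < 0.64. Let the border play the part of the frame, and include it in the maximum M.

The bound on long cycles is unchanged. If the first unit to fire m times is on the border, its m−1 complete cycles contain at most 3(m−1) pulses. Then (m−1)(1−3ε) < S_b(t−u), so m ≤ ⌈(t−u)/A⌉, and (8) survives. Combining the maximum principle with N_b ≤ 1 + S_b(t−u) + 3εM gives (7) with a larger O(L²) term. Eventually, therefore, only border units fire spontaneously, each at a rate of at most 1/A. It follows that ⟨s⟩ ≥ cL.

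We now prove (III), first for γ = 0. We construct a finite pattern of periods in which spontaneous firings must keep occurring, whatever happens outside it.

For γ = 0, E_i equals the age divided by T_i, plus εn_i. Three consequences are used below, for k ≤ 4:

- A cycle with at most k pulses lasts at least (1−kε)T_i.
- A unit below threshold with at least k pulses has age less than (1−kε)T_i.
- A cycle longer than (1−3ε)T_i contains at most three pulses.

The condition Δ > Δ_c reads (1−3ε)T₋ < (1−4ε)T₊. Since (1−2ε)(1−4ε) < (1−3ε)², it implies (1−2ε)T₋ < (1−3ε)T₊. We can therefore fix a short interval of *fast* periods near T₋, a short interval of *slow* periods near T₊, and a time ℓ, such that

$$(1-3\varepsilon)T<(1-4\varepsilon)T',\qquad \max\{(1-2\varepsilon)T,\,(1-4\varepsilon)T'\}<\ell<(1-3\varepsilon)T' \tag{13}$$

for all fast T and slow T′.

A *trap* with label q is a box of radius 6R inside the lattice, with three parts. The *core* |x| ≤ R has fast periods in [q,q+η]. The *moat* R < |x| ≤ 4R is slow. The *wall* 4R < |x| ≤ 6R is fast.

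Consider a time window of length R², beginning after T₊, in which no unit of the trap fires spontaneously. We claim that, for R large independently of q and η, some core unit has a complete cycle in the window with length in

$$\big[(1-3\varepsilon)q,\;(1-3\varepsilon)(q+\eta)\big]. \tag{14}$$

The constants in the proof of this claim do not depend on R, q or η.

Energy balance gives N_i ≤ 1 + S_iR² + εΣ_{j∼i}N_j for the numbers of firings in the window. Applied at the maximum, this shows that all N_i ≤ CR². A cycle contains n ≤ ⌈1/ε⌉ pulses, and counting them gives

$$\sum_{j\sim i}N_j-4N_i=\sum_{\text{complete cycles of }i}(n-4)+O(1).$$

Multiply by g(x_i/R), where g is a fixed smooth function of compact support, and sum by parts. The absolute values of the lattice Laplacian of g(x/R) have a bounded sum, so

$$\Big|\sum_i g(x_i/R)\sum_{\text{complete cycles of }i}(n-4)\Big|\le CR^2 . \tag{15}$$

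First we show that no moat unit reaches age ℓ. At a given time, let U be the set of trap units of age at least ℓ. Call a neighbor of i *older* if its last reset preceded that of i. Every neighbor that is not older has contributed a pulse to n_i. By (13), each unit of U holds at most three pulses and so has an older neighbor. Each fast unit of U holds at most one pulse and so has at least three.

If U met the moat, a path of successively older neighbors would lead out of the trap. It would pass through some x ∈ U with |x| = 5R. Let U_r be the part of U within distance r of x. For r ≤ R−2, the set U_{r+1} contains at least 3|U_r| bonds, and at most 2|U_{r+1}|. Thus (3/2)^{R−1} ≤ (2R)², which is false for large R.

By (13), every moat cycle therefore has n ≥ 4. In (15), take g ≥ 0 supported in the moat and equal to 1 on the band 2R ≤ |x| ≤ 3R. It follows that the band has at most CR² cycles with n ≥ 5.

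Next, call a cycle *short* if it lasts less than (1−3ε)q. A short cycle has n ≥ 4 in the core and, by (13), n ≥ 5 in the moat. The firing that opens it is not spontaneous, so it was caused by one more pulse. Two of these five or more pulses come from the same neighbor. That neighbor has a cycle lying within the same time interval and ending earlier in the sequence of events. This cycle is short as well.

Repeating the step gives a chain that cannot stop in the core or the moat. It must cross the band, where it produces at least R cycles with n ≥ 5. Different cycles of one core unit produce different cycles in the band, because cycles have positive length. Each core unit therefore has at most CR short cycles.

Suppose now that no core cycle had its length in (14). Every core cycle that is not short would have n ≤ 3. Each core unit completes at least R²/T₊ − 2 cycles, so its sum of n−4 would be at most −cR². With g ≥ 0 supported in the core and equal to 1 for |x| ≤ R/2, the left side of (15) would be at least cR⁴. This contradiction proves the claim, and we fix R accordingly.

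Now place m×m traps side by side, with rationally independent labels. Choose η so small that |Σ±q| > m²η for every nonempty set of labels and every choice of signs. Suppose that no unit of this array fires spontaneously during a window. Every firing in the array is then simultaneous with a firing on its perimeter, so there are at most CmR³ distinct firing times.

Regard these times as the vertices of a graph. For each trap, draw an edge between the two ends of a cycle satisfying (14). There are m² edges, so for a fixed m > CR³ the graph contains a closed circuit. Around the circuit the signed durations add up to zero. This gives |Σ±q| ≤ m²η, a contradiction.

The array thus starts an avalanche in every window. It has a fixed size and a positive probability, so with probability tending to one the lattice contains cL² disjoint copies. Avalanches then occur at a rate of at least cL², while the total firing rate is at most CL². Hence ⟨s⟩ ≤ C.

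For γ > 0 and Δ near 2, a simpler pattern suffices. Take a box of radius 2R whose center has period at most 2T₋ and whose other units have periods at least 1. Use S_i ≤ γ + 1/T_i and iterate the energy balance R times. The 8R units at distance R from the center have a total long-time firing rate of at most

$$\frac{8R}{1-4\varepsilon}\Big[1+\gamma+(4\varepsilon)^R\big(\gamma+1/T_-\big)\Big].$$

This is below 1/(4T₋) if we take first R large and then T₋ small. The center fires at a rate of at least 1/(2T₋), and any avalanche reaching it from outside includes one of those 8R units. Avalanches therefore start inside the box at a positive rate, and the proof of (III) ends as before.

For ε = 0.24, Eq. (5) gives Δ_c = 3/2. The simulations of Ref. [7], made at γ = 0.5, found clearly subcritical behavior from Δ = 1.5 onward. Together with the closeness of the exponents, this suggests that pulse counting is also at work in the open lattice.

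We have not proved that it is. Criticality of the open lattice with identically distributed periods and Δ < Δ_c remains open, as does the exact position of the transition for γ > 0. Statement (III) bounds the mean size, with a very large constant. It excludes the scaling ⟨s⟩ ∼ L^{2ν−β} with 2ν > β, but it does not establish an exponential tail.

To conclude, a deterministic, isotropic and dissipative lattice of oscillators can be exactly critical on an open set of parameters, from every initial condition. This is compatible with the view that SOC rests on a conservation law [6]. Here the law is absent from the equations of motion and is created by the dynamics in a finite time. Diversity in the frame turns the resulting periodic motion into a critical state. Diversity in the bulk has no effect on the avalanche statistics below Δ_c, and for linear driving it ends the critical phase exactly there.

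---

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] H. J. S. Feder and J. Feder, Phys. Rev. Lett. **66**, 2669 (1991); Z. Olami, H. J. S. Feder, and K. Christensen, *ibid.* **68**, 1244 (1992).

[3] A. A. Middleton and C. Tang, Phys. Rev. Lett. **74**, 742 (1995).

[4] H.-M. Bröker and P. Grassberger, Phys. Rev. E **56**, 3944 (1997); M.-L. Chabanol and V. Hakim, *ibid.* **56**, R2343 (1997).

[5] B. Drossel, S. Clar, and F. Schwabl, Phys. Rev. Lett. **71**, 3739 (1993); G. Pruessner and H. J. Jensen, Europhys. Lett. **58**, 250 (2002).

[6] J. A. Bonachela and M. A. Muñoz, J. Stat. Mech. P09009 (2009); V. Buendía, S. di Santo, J. A. Bonachela, and M. A. Muñoz, arXiv:2006.03020.

[7] Á. Corral, C. J. Pérez, and A. Díaz-Guilera, Phys. Rev. Lett. **78**, 1492 (1997), arXiv:cond-mat/9701084.

[8] J. J. Hopfield and A. V. M. Herz, Proc. Natl. Acad. Sci. USA **92**, 6655 (1995).

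[9] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990); S. N. Majumdar and D. Dhar, Physica A **185**, 129 (1992).

[10] A. Gabrielov, Physica A **195**, 253 (1993).

[11] E. V. Ivashkevich, D. V. Ktitarev, and V. B. Priezzhev, J. Phys. A **27**, L585 (1994).

[12] A. Sportiello, arXiv:2406.16418.

[13] D. B. Wilson, in *Proceedings of the 28th ACM Symposium on the Theory of Computing* (1996), p. 296.

[14] This is a weak form of the Beurling estimate. See G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

[15] O. Schramm, Israel J. Math. **118**, 221 (2000).
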